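\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}\newcommand{\fj}{\mathfrak j}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hol}{\mathfrak{hol}}\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\p}{\partial}\newcommand{\eps}{\varepsilon}
\newenvironment{st}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
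\title{The number of moduli of homogeneous\\ Levi degenerate CR-hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification: 32M17, 32M25, 32V40.}}

\section{Introduction}

Locally homogeneous real hypersurfaces have been classified in $\C^2$ by Cartan [4] and in $\C^3$ by several authors, see Loboda [13]. The Levi degenerate part of the second list is due to Fels and Kaup. They discovered one-parameter families of pairwise inequivalent homogeneous $2$-nondegenerate hypersurfaces of dimension 5 in [7], and proved in [8] that their list is complete. In higher dimensions many $2$-nondegenerate examples are known [7], [10], [18], as well as $k$-nondegenerate ones for every $k$ [12], [14]. In $\C^4$ there is only one $3$-nondegenerate example [11]. Stepanova [17] showed that the homogeneous CR-manifolds of a given type depend on finitely many parameters, and estimated this number.

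Let $\mu_k(n)$ be the dimension of the space of local equivalence classes of locally homogeneous $k$-nondegenerate hypersurfaces in $\C^{n+1}$, see Section 2. The main theorem of [7] gives $\mu_2(2)\ge1$, and equality holds by [8]. Our aim is to answer the same two questions in high dimension: how large can a family be, and what does the largest family look like? Put $d_q:=q(q+1)/2$. We prove (Theorem 6.4): \emph{For every fixed $k\ge1$}
$$\mu_k(n)=d_q^{\,2}+O(n^2),\qquad q:=\lfloor (n-k+1)/2\rfloor .$$
This gives the leading term $n^4/64$ and also the term of order $n^3$, which depends on the parity of $n-k$. For $2$-nondegenerate hypersurfaces of dimension $4q+3$ we obtain the exact value and the general member (Theorem 7.5): \emph{For all sufficiently large $q$}
$$\mu_2(2q+1)=\tfrac14\,q^2(q+1)^2-2q^2+2q+1 .$$
\emph{Outside a set of smaller dimension, every equivalence class is represented near $z=(1,0,\dots,0)$ by}
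$$2\Re\big(w_0+w_1\bar z_1+\dots+w_q\bar z_q+w_{q+1}\overline{z_1^{\theta}}\,\big)+P(z,\bar z)=0,\leqno(*)$$
\emph{where $\theta\in\C$ and $P$ is a real polynomial of bidegree $(2,2)$.} We do not compute the threshold for $q$. For other pairs $(n,k)$ the term $O(n^2)$ remains undetermined.

Several ideas come from earlier work. We use the CR-algebra formalism as presented by Fels [6]. The passage to contact vector fields on the leaf space of the Levi foliation follows Santi [15], Kruglikov--Santi [11] and Sykes--Zelenko [19]. Our examples combine equations in the spirit of [12], [14] with a quartic in isotropic variables. Such quartics occur in Winkelmann's hypersurface [20] and in the hyper-K\"ahler symmetric spaces of Alekseevsky--Cort\'es [1]. The upper bound is obtained by fixing a few structure constants and then confining the rest, as in Sims' enumeration of $p$-groups [16].

The paper is organized as follows. Section 2 defines $\mu_k(n)$ and collects some linear algebra. In Section 3 the symmetry algebras are realized by contact vector fields. In Section 4 we show that almost all their deformations are given by quartics on an isotropic subspace. Section 5 contains the examples and the lower bound, and Section 6 the matching upper bound. In Section 7 we determine the largest families in dimension $4q+3$.

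\section{Preliminaries}

All hypersurfaces are real-analytic. A \emph{CR-algebra} is a finite-dimensional real Lie algebra $\fg$ together with a complex subalgebra $\fq^+$ of $\fl:=\fg\otimes\C$. Put $\fq^-:=\overline{\fq^+}$. We assume that $\fq^+\cap\fq^-$ contains no nonzero ideal of $\fl$. By [6, Sections 4, 5], CR-algebras correspond to germs of CR-manifolds with a transitive effective infinitesimal action. The germ is a hypersurface if and only if $E^1:=\fq^++\fq^-$ is a hyperplane, and the Levi form is induced by the bracket. With $E^{j+1}:=\{\xi\in E^j:[\fq^+,\xi]\subset E^j\}$, it is $k$-nondegenerate if and only if $k$ is minimal with $E^{k+1}=\fq^+$. In that case $\hol(M,a)$ has finite dimension [3, \S12.5]. We call the CR-algebra \emph{full} if $\fg=\hol(M,a)$. Two germs are equivalent precisely when their full CR-algebras are isomorphic. We also use that formally equivalent finitely nondegenerate hypersurfaces are biholomorphically equivalent [2].

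Fix $n$ and $k$. The CR-algebras of $k$-nondegenerate hypersurfaces in $\C^{n+1}$ have bounded dimension (Lemma 3.2), so they form a semialgebraic set. The full ones are those that are not a proper transitive subalgebra of another one. This condition is semialgebraic, and so is the isomorphism relation. Hence there is a semialgebraic set $\mathfrak M$ of representatives for the equivalence classes [5, Ch.~6]. We put $\mu_k(n):=\dim\mathfrak M$.

The set $\mathfrak M$ is a finite union of analytic manifolds, called \emph{cells}, on each of which the Levi rank $s$ is constant. Write $r:=n-s$ and $\rho:=r+1$. By the Campbell--Hausdorff formula, the germs $M_t$ of a cell $T$ locally have defining functions analytic in $t$.

\medskip\noindent\textbf{Conventions.} From now on $k$ is fixed and $n$ is large. Implied constants do not depend on $n$ or on the cell, and \emph{bounded} means $O(1)$. To impose $m$ \emph{conditions} on a vector space is to pass to a subspace of codimension $\le m$. Since we only estimate $\dim T$, we shrink $T$ whenever convenient. So all dimensions that occur are constant on $T$, and all choices of bases and subspaces are analytic in $t$. An object \emph{depends on $m$ parameters} if it is given by a map of rank $\le m$ on $T$. Then $m$ conditions on tangent vectors make its derivative vanish. We say that they \emph{freeze} it.

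\medskip For a space $F$ of polynomials in $m$ variables let $F'$ consist of the polynomials whose first derivatives all lie in $F$. Call $F$ \emph{closed} if $F\subset F'$.

\begin{st}{2.1 Lemma}
{\rm(i)} Let $F$ be graded and closed with $\dim F_2\le r$. There are $l\le\sqrt{2r}$ directions such that no nonzero element of $F'_{\ge3}+F_2$ is constant along all of them.

{\rm(ii)} Let $K$ be closed, $\dim K\le m+3$ and $\dim K'/K\ge d_m-O(1)$. For large $m$ the space $K$ contains all affine functions, and $\dim K'=d_{m+1}+O(1)$.
\end{st}
\begin{proof}
(i) By differentiation it suffices to treat $F_2$. Let $l=\lfloor\sqrt{2r}\rfloor$, which we may assume $<m$. The spaces $F_2$ for which no $l$ directions work form a closed $GL_m$-invariant subset of a Grassmannian. If it is nonempty, it contains a point fixed by the triangular group. That space is spanned by monomials and contains one in $x_{l+1},\dots,x_m$. Hence it contains all quadrics in $x_1,\dots,x_{l+1}$, contradicting $d_{l+1}>r$.

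(ii) Let $F$ be the space of top degree forms of $K$, and $\dim F_1=m-j$. Then $\dim F_{\ge2}\le j+2$, so $\dim F'_{\ge3}=O((j+2)^{3/2})$ by (i). Thus
$$\dim K'\le\dim F'\le1+m+d_{m-j}+O((j+2)^{3/2}).$$
Since $\dim K\ge1+m-j$ and $d_m-d_{m-j}\ge jm/2$, we get $j=0$. Both claims follow.
\end{proof}

\begin{st}{2.2 Lemma}
{\rm(i) (Flanders [9])} Let $\fa$ be a space of endomorphisms of $V$, and let $v$ maximize $\dim\fa v$. If $A\in\fa$ and $Av=0$, then $AV\subset\fa v$.

{\rm(ii)} Let $U,E\subset V$ be subspaces and $A:U\to V$ linear. Choose $\ell_1,\dots,\ell_m\in U$, with $m$ maximal, such that the $2m$ vectors $\ell_i,A\ell_i$ are independent modulo $E$. Then $A$ is a scalar modulo $E+\langle\ell_i,A\ell_i\rangle$, provided $U$ has dimension $\ge2$ modulo this space.

{\rm(iii)} For spaces $K,L$ of polynomials of bidegree $(1,1)$ we have $\dim KL\ge\frac14\dim K\dim L$.
\end{st}
\begin{proof}
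(i) If $Av'\notin\fa v$, then $\dim\fa(v+cv')>\dim\fa v$ for small $c\ne0$. (ii) By maximality, $A\ell$ is proportional to $\ell$ in the quotient whenever $\ell$ is nonzero there. (iii) Pass to leading monomials. A monomial of bidegree $(2,2)$ has at most four such factorizations.
\end{proof}

\section{Contact vector fields}

Let $x,y\in\C^s$, $h:=\sum x_iy_i$ and $E:=\sum(x_i\p_{x_i}+y_i\p_{y_i})$. The formal contact vector fields of $du+\sum(y_idx_i-x_idy_i)$ form the Lie algebra $\cC=\C[[x,y,u]]$ with
$$[f,g]=(2f-Ef)g_u-(2g-Eg)f_u+\textstyle\sum(f_{y_i}g_{x_i}-f_{x_i}g_{y_i}).$$
Give $x,y,u$ the weights $1,1,2$. Let $\cC_j$ be the polynomials of weight $j+2$, said to have \emph{degree} $j$, and put $\cC^j:=\prod_{i\ge j}\cC_i$. We write $\gr$ for spaces of lowest order terms. Put
$$V^+:=\langle y_i\rangle,\quad V^-:=\langle x_i\rangle,\quad V:=V^+\oplus V^-,\quad \fn:=\C1\oplus V,\quad \fs:=V^+V^-\oplus\C u .$$
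Then $\ad y_i=\p_{x_i}+y_i\p_u$, $\ad x_i=-\p_{y_i}+x_i\p_u$ and $\ad1=2\p_u$. The bracket is a symplectic form on $V$, to which $\perp$ refers. The algebra $\cC_0$ acts faithfully on $V$, and $\fs$ preserves $V^\pm$. Finally let $\pi^+f:=f(x,0,0)$ and $\pi^-f:=f(0,y,0)$. The subalgebra $\ker\pi^\pm$ consists of the fields tangent to the corresponding Legendre submanifold.

\begin{st}{3.1 Lemma}
The algebras $\fl$ can be embedded in $\cC$, analytically in $t$, such that:

{\rm(i)} $\gr\fl\supset\fn$ and $\fq^\pm=\fl\cap\ker\pi^\pm$.

{\rm(ii)} $F^\pm:=\gr\pi^\pm\fl$ is closed, has dimension $n+1$, contains the affine functions and has top polynomial degree $k$. In particular $\dim F^\pm_{\ge2}=r\ge k-1$.

{\rm(iii)} There is a linear map $\fn\to\fl$, $\alpha\mapsto X_\alpha$, with $X_1\in1+\cC^0$, and with $X_\alpha\in\fq^\pm\cap(\alpha+\Lambda_\alpha+\cC^1)$, $\Lambda_\alpha\in\fs$, for $\alpha\in V^\pm$.
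\end{st}
\begin{proof}
Let $\fl^0:=\{\xi\in E^1:[\xi,E^1]\subset E^1\}$. The local homogeneous space $\fl/\fl^0$ has dimension $2s+1$, and $E^1$ defines an invariant contact structure on it. The action is effective, because an ideal inside $E^1$ lies in all $E^j$, hence in $\fq^+$, and likewise in $\fq^-$. The orbits of $\fq^\pm$ are Legendre submanifolds whose tangent spaces are complementary in the contact hyperplane.

Choose Darboux coordinates with contact form $dw-2x\cdot dy$ in which the first orbit is $\{y=0,\,w=0\}$. The second is then $\{w=S(y),\,2x=S'(y)\}$. Subtract $S$ from $w$ and $S'/2$ from $x$, and put $u=w-h$. Now $E^j$ consists of the $\xi$ for which $\pi^+\xi$ vanishes to order $\ge j$, since $\fq^+$ acts on $\C[[x]]$ by first order operators in all directions. This gives (i) and (ii).

For $\alpha\in V^+$ the quadratic part of a lift $X_\alpha\in\fq^+$ has no term of bidegree $(2,0)$, and symmetrically for $V^-$. The other pure terms are removed by $\exp\ad f$, where $f$ is a cubic with parts of bidegrees $(2,1)$ and $(1,2)$.
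\end{proof}

Put $\fl^j:=\fl\cap\cC^j$, and let $\fa\subset\cC_0$ be the part of degree $0$ of $\gr\fl$. Conjugation acts on $V=\fl^{-1}/\fl^0$. It interchanges $V^\pm$ and preserves $\fa$. Let $\fp$ be the largest $\fn$-submodule of $\C[x,y,u]$ with $\pi^\pm\fp\subset F^\pm$. It is graded and contains $\gr\fl$.

\begin{st}{3.2 Lemma}
{\rm(i)} $\fp_0=\fs\oplus F_2^+\oplus F_2^-$, and $\fp_1$ is spanned by $(u+h)V^-$, $(u-h)V^+$ and the cubics in $F^+F^-$.

{\rm(ii)} $\dim\fp_{\ge1}=O(n\rho)$, so $\dim\fp=O(n^2)$.

{\rm(iii)} Some nonzero symplectic subspace $V_0\subset V$ of dimension $O(\sqrt\rho)$ has zero centralizer in $\fp_{\ge1}$.
\end{st}
\begin{proof}
The formulas for $\ad\fn$ give $\fp=F^+\C[y,u+h]\cap F^-\C[x,u-h]$. So the top coefficient $f$ of an element, as a polynomial in $u$, lies in $F^+F^-$. This gives (i).

If $\fp$ has an element of degree $d$ in $u$, differentiation gives one of the form $u^d+\cdots$. We may take it of bidegree $(d,d)$, where $u$ has bidegree $(1,1)$. Its restriction to the variables $x_1,y_1,u$ is a form of degree $d$ in $u$ and $h$. For $d>k$ it is divisible by $(u+h)^{d-k}(u-h)^{d-k}$. Hence $d\le2k$.

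If $d\ge1$, some $uf+g$ lies in $\fp$, and then $hf\in F^+\C[y]+F^-\C[x]$. For $f$ of bidegree $(1,1)$ this leaves at most $2rs$ possible leading monomials. The other bidegrees of $F^+F^-$ have total dimension $O(n\rho)$. This proves (ii).

An element commuting with a nonzero symplectic subspace is independent of $u$, so it lies in $F^+F^-$. Thus (iii) follows from Lemma 2.1(i).
\end{proof}

\begin{st}{3.3 Lemma}
If $\fg$ is full, every $\fl$-submodule $\mathfrak m\subset\cC$ with $\pi^\pm\mathfrak m\subset\pi^\pm\fl$ lies in $\fl$.
\end{st}
\begin{proof}
Let $\mathfrak m$ be the largest one. It has finite dimension because $\gr\mathfrak m\subset\fp$, and it is invariant under conjugation. The image of $\fl$ in $\pi^+\fl\oplus\pi^-\fl$ has dimension $2n+1$, so it consists of all pairs with equal constant terms. Hence $\mathfrak m=\fl+\mathfrak m_0$ with $\mathfrak m_0:=\mathfrak m\cap\ker\pi^+\cap\ker\pi^-$. The submodule $[\mathfrak m,\mathfrak m]\subset\mathfrak m+[\mathfrak m_0,\mathfrak m_0]$ then lies in $\mathfrak m$ by maximality. So the real form of $\mathfrak m$ is a CR-algebra of the same germ, and $\mathfrak m=\fl$.
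\end{proof}

\section{Deformations}

Let $\cT$ be the complexified tangent space of a cell $T$ at $t$. Differentiating a basis of $\fl$ along $\tau\in\cT$ gives a cocycle $c_\tau:\fl\to\cC/\fl$. Call $c$ a \emph{cocycle for} $\tau$ if $c=c_\tau+[\,\cdot\,,f]$ with $f\in\cC^1$ and $\pi^\pm f=0$. Then $c(\fl^i)\subset\cC^i+\fl$ and $\pi^\pm c(\fq^\pm)\subset\pi^\pm\fl$.

If $0$ is a cocycle for $\tau$, then $\tau=0$. Indeed, the derivatives of the structure constants and of $\fq^\pm$ are then those of an infinitesimal change of basis. If such $\tau\neq0$ existed on an open set, integration would give a curve of isomorphic CR-algebras in $T$.

We say that $c$ has \emph{level} $\ge j$ if, for all homogeneous $\alpha\in\fn$ and all $i$,
$$c(X_\alpha)\in\cC^{\deg\alpha+j}+\fl\qquad\text{and}\qquad\pi^\pm c(\fl^i)\subset\pi^\pm(\cC^{i+j}+\fl).$$
Every $c$ has level $\ge0$. The parts of degree $\deg\alpha+j$ of representatives of $c(X_\alpha)$ in $\cC^{\deg\alpha+j}$ form a cochain $\phi:\fn\to\cC$, called a \emph{leading term} of $c$. Let $\delta$ be the Chevalley--Eilenberg differential of $\fn$. By the Poincar\'e lemma a closed polynomial $1$-cochain is exact.

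A \emph{word} is a product $w$ of operators $\ad X_\alpha$ with homogeneous $\alpha$. Its degree is the sum of the $\deg\alpha$. Call $g\in\cC$ a \emph{symmetry to order} $l$ if $\pi^\pm(wg)\in\pi^\pm(\fl+\cC^{l+\deg w})$ for all words $w$. If such a $g$ lies in $\cC^i$ with $i<l$, its part of degree $i$ lies in $\fp$, by the definition of $\fp$.

\begin{st}{4.1 Lemma}
{\rm(i)} Let $c$ have level $\ge j$. For $Z\in\fl^i$ the representatives of $c(Z)$ are symmetries to order $i+j$. Moreover, $\delta\phi$ takes values in $\fp$.

{\rm(ii)} Every element of $\fs$ is a symmetry to order $2$.
\end{st}
\begin{proof}
(i) The cocycle identity gives $wc(Z)\equiv c(wZ)$ modulo $\fl+\cC^{i+j+\deg w}$, whence the first claim. Apply it to $Z=[X_\alpha,X_\beta]-X_{[\alpha,\beta]}\in\fl^{\deg\alpha+\deg\beta+1}$. Here $c(Z)$ has a representative beginning with $\delta\phi(\alpha,\beta)$ in degree $\deg\alpha+\deg\beta+j$.

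(ii) For $g\in\fs$, Lemma 3.1(iii) shows that $wg$ is congruent modulo $\cC^{\deg w+2}$ to an element of the subalgebra $\fn\oplus\fs$ with components of degree $\ge\deg w$. If $\alpha$ is its $\fn$-component, then $\pi^\pm(wg)\equiv\pi^\pm X_\alpha$ modulo $\pi^\pm\cC^{\deg w+2}$.
\end{proof}

For $P(x,y)$ of bidegree $(2,2)$ put $\phi_P(1):=0$ and $\phi_P(\alpha):=[\alpha^+,P]$, where $\alpha=\alpha^++\alpha^-\in V$. Then $R_P:=\delta\phi_P$ satisfies
$$R_P(1,\cdot)=0,\qquad R_P(\alpha,\beta)=[\alpha^-,[\beta^+,P]]-[\beta^-,[\alpha^+,P]].$$
Let $\cT_2$ be the space of all $\tau$ having a cocycle of level $\ge2$. Let $\cP$ be the space of all $P$ such that $\phi_P$ is a leading term of one of these cocycles.

\begin{st}{4.2 Proposition}
$\dim\cT/\cT_2=O(n^3)$ and $\dim\cT_2\le\dim\cP+O(n^2\rho^{3/2})$.
\end{st}
\begin{proof}
We raise the level step by step, choosing cocycles and representatives linearly in $\tau$. Let the level be $\ge j$.

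\emph{Step 1: the leading term.} For $j\le1$ it vanishes after $O(n^3)$ conditions. For $j\ge2$ put $\kappa:=\delta\phi$.

If $j\ge3$, impose $\kappa(V_0,\cdot)=0$. By Lemma 3.2 these are $O(n^2\rho^{3/2})$ conditions for all $j$ together. For $\beta,\gamma\perp V_0$ the identity $\delta\kappa=0$ says that $\kappa(\beta,\gamma)\in\fp_{\ge1}$ commutes with $V_0$, so it vanishes. Evaluating $\delta\kappa$ on $V_0\times V_0\times V$ then gives $\kappa(1,\cdot)=0$. Hence $\phi=\delta f$ with $f\in\cC_j$.

If $j=2$, then after $O(n^2\rho)$ conditions $\kappa(1,\cdot)=0$ and $\kappa(V,V)\subset V^+V^-$. Now $\kappa$ is a closed $2$-form in $x,y$ with coefficients of bidegree $(1,1)$. Such a form has only terms $dx_i\wedge dy_l$ and equals some $R_P$. Hence $\phi=\phi_P+\delta f$.

In both cases $\pi^\pm\phi(V^\pm)\subset F^\pm$ gives $\pi^\pm f\in(F^\pm)'_{\ge3}$, a space of dimension $\le sr$. Impose $\pi^\pm f=0$ and subtract $[\,\cdot\,,f]$ from $c$. For $j=2$ we now have $P\in\cP$, and we impose $P=0$.

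\emph{Step 2: the restrictions.} Once $\phi=0$, the map $\pi^\pm c$ induces a homomorphism of $V^\pm$-modules of degree $j$ from $\gr(\fl/\fq^\pm)$ to the polynomials modulo $F^\pm$. If both homomorphisms vanish, the level is $\ge j+1$. Kill them degree by degree. At each stage the values lie in $(F^\pm)'/F^\pm$. This space has dimension $O(n^2)$, and dimension $\le sr$ above the quadrics. The source has dimensions $1$, $s$, $r$ in degrees $-2$, $-1$, $\ge0$. So we need $O(n^3)$ conditions for $j\le1$, and $O(n^2\rho)$ for all $j\ge2$ together.

\emph{Step 3.} Only finitely many $j$ impose conditions, and the sum of the $f$'s converges formally. We arrive at $c(X_\alpha)=0$ and $\pi^\pm c(\fl)\subset\pi^\pm\fl$. The values of $c$ are now symmetries to every order, and these form a space of dimension $\le\dim\fp$. After $O(n^2r)$ conditions, $c$ also vanishes on a complement of $\fq^+\cap\fq^-$ in $\fl^0$. It then vanishes on a subalgebra $\fl'$ with $\fl=\fq^\pm+\fl'$. So $c(\fl)$ is an $\fl'$-module. As $U(\fl)=U(\fq^\pm)U(\fl')$, Lemma 3.3 applies to the $\fl$-module generated by the preimage of $c(\fl)$ in $\cC$. Hence $c=0$ and $\tau=0$.
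\end{proof}

For each $P\in\cP$ fix, linearly in $P$, a vector $\tau$ and a cocycle $c$ of level $\ge2$ for it with leading term $\phi_P$.

\begin{st}{4.3 Lemma}
{\rm(i)} There is a linear map $Z:\bigwedge^2V\to\fa$, independent of $P$, with $R_P\equiv\dot\fa\circ Z$ modulo $\fa$. Here $\dot\fa:\fa\to\cC_0/\fa$ is the derivative of $\fa$ along $\tau$. In particular, $R_P$ takes values in every frozen subspace that contains $\fa$ for all $t$.

{\rm(ii)} There is a space $W$ of $2$-cochains with $\dim W=O(n^2\rho)$ such that, for each $A\in\fa$, we have $A\cdot R_P\in W$ after $O(n^2)$ conditions.

{\rm(iii)} Put $P_\alpha:=[\Lambda_\alpha,P]$. There is $\psi:\bigwedge^2V\to\fp_1$, linear in $P$, such that for commuting $\alpha,\beta\in V^\pm$, $\gamma\in V^\mp$
$$\pm\big[\gamma,[\beta,P_\alpha]-[\alpha,P_\beta]\big]=[\alpha,\psi(\beta,\gamma)]+[\beta,\psi(\gamma,\alpha)]+[\gamma,\psi(\alpha,\beta)].$$
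\end{st}
\begin{proof}
For $\alpha,\beta\in V$ put $\alpha*\beta:=[\Lambda_\alpha,\beta]+[\alpha,\Lambda_\beta]$. Then
$$[X_\alpha,X_\beta]-X_{[\alpha,\beta]}-X_{\alpha*\beta}\in\fl^0 .$$
Let $Z(\alpha,\beta)$ be its part of degree $0$. The value of $c$ on this element is represented by $R_P(\alpha,\beta)+\psi(\alpha,\beta)$ modulo $\cC^2$, where
$$\psi(\alpha,\beta)=\delta\phi'(\alpha,\beta)+\phi_{P_\alpha}(\beta)-\phi_{P_\beta}(\alpha)$$
and $\phi'$ is the term following $\phi_P$. This gives (i). By Lemma 4.1, $\psi$ takes values in $\fp_1$. In the cyclic sum $\delta\phi'$ drops out, which gives (iii).

For (ii) lift $A$ to $\tilde A\in\fl^0$. By Lemma 4.1(i), after $\dim\fp_0+\dim\fp_1$ conditions $c(\tilde A)$ has a representative in $g+\cC^3$ with $g\in\cC_2$. Apply the same lemma to $[\tilde A,X_\alpha]-X_{[A,\alpha]}\in\fl^{\deg\alpha+1}$. It shows that $A\cdot\phi_P-\delta g$ takes values in $\fp$. So we can take for $W$ the image under $\delta$ of the maps $\fn\to\fp$ of degree $2$.
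\end{proof}

For $U=U^+\oplus U^-$ with $U^\pm\subset V^\pm$ put $S(U):=S^2U^+\cdot S^2U^-$. Call $U$ \emph{admissible} if it is isotropic and invariant under conjugation. Then $\dim U^+=\dim U^-\le s/2$.

\begin{st}{4.4 Proposition}
There is an admissible $U$ such that $\cP\cap S(U)$ has codimension $O(n^3\sqrt\rho)$ in $\cP$.
\end{st}
\begin{proof}
Let $m=\lceil\sqrt\rho\,\rceil$ and $\fa^{(0)}=\fa$. For $i=1,\dots,m$ choose a real $v_i\in V$ maximizing $\dim[\fa^{(i-1)},v_i]$, and let $\fa^{(i)}$ be its annihilator in $\fa^{(i-1)}$. Let $W_i$ consist of the $\omega\in W$ with $\omega(v_l,V)=0$ for $l\le i$. Fix $i$ with $\dim W_{i-1}/W_i=O(n^2\sqrt\rho)$, and put $Y:=[\fa^{(i-1)},v_i]$. Each of the following steps costs $O(n^3\sqrt\rho)$ conditions.

Impose $R_P(v_l,\cdot)=0$ for all $l$. Choose at most $2s$ elements $A\in\fa^{(i-1)}$ such that the $[A,v_i]$ span $Y$, and impose $A\cdot R_P\in W$ for them. Then $A\cdot R_P\in W_{i-1}$. Impose $A\cdot R_P\in W_i$. Since $(A\cdot R_P)(v_i,\cdot)=-R_P([A,v_i],\cdot)$, we get $R_P(Y,\cdot)=0$. Thus $[Y,P]=0$.

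By Lemma 2.2(i), $[\fa^{(i)},V]\subset Y$. A complement $\mathfrak c$ of $\fa^{(i)}$ in $\fa$ has dimension $\le2sm$. Freeze $\mathfrak c$ and $Y$. By Lemma 4.3(i), $R_P$ then takes values in $\mathfrak c+\{A:[A,V]\subset Y\}$. Impose that it takes values in the second summand.

Now all third derivatives of $P$ lie in $Y\cap Y^\perp$. Take $U^\pm:=Y\cap Y^\perp\cap V^\pm$.
\end{proof}

\section{Hypersurfaces associated with a quartic form}

\noindent\textbf{5.1 Example.} Let $P(z,\bar z)$ be a real polynomial of bidegree $(2,2)$ on $\C^q$. These polynomials form a space of dimension $d_q^2$. With $f_0=1$ and $f_j=z_j$ for $1\le j\le q$, consider
$$M_P:\quad 2\Re\textstyle\sum_aw_a\overline{f_a(z)}+|v|^2+P(z,\bar z)=0$$
in one of the following cases.

(a) $q=\lfloor(n-k+1)/2\rfloor$, $v\in\C^{n-k+1-2q}$, and the remaining $f_a$ are $z_1^2,\dots,z_1^k$.

(b) $n=2q+1$, there is no $v$, and $f_{q+1}=z_1^\theta$ near $z_1=1$, with $\theta\neq0,1$. This is $(*)$.

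\smallskip
Translate the base point to $0$ and absorb the lower terms of $P$ and $f_a$ into $w$. On the Segre variety of $0$, the gradient of the defining function then has the components $\bar f_a$, $\bar w_1,\dots,\bar w_q$ and $\bar v$. So $M_P$ is $k$-nondegenerate in (a) and $2$-nondegenerate in (b).

The maps $w\mapsto w+iHf(z)$ with $H$ Hermitian preserve $M_P$. Together with the Heisenberg translations in $v$, they are transitive on each fibre $z=\mathrm{const}$. The difference $P(z+c)-P(z)$ has the form $2\Re\sum_{a\le q}b_a(z)\bar f_a$ and can be absorbed into $w$. Hence every translation of $z$ preserving $\langle f_a\rangle$ lifts to $M_P$. The maps $z\mapsto cz$ with $c$ near $1$ lift as well. So $M_P$ is locally homogeneous in both cases.

\begin{st}{5.2 Proposition}
Fix the $f_a$, and let $T$ be a cell. If the set of $P$ for which $M_P$ is equivalent to some $M_t$ is not a null set, then $\dim T\ge d_q^2-O(n^2)$. In particular $\mu_k(n)\ge d_q^2-O(n^2)$.
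\end{st}
\begin{proof}
Write $M_P$ as $w_0+\bar w_0+\Psi(Z,\bar Z)=0$ with $Z\in\C^n$ and $\Psi(Z,0)=0$. Substitute $Z+g(Z)$ for $Z$, where $g$ is a quadratic map into a fixed complement of the Levi kernel. The part of $\Psi$ of bidegree $(2,1)$ determines $g$, and the part of bidegree $(2,2)$ then determines $P$. Both formulas are polynomial. The pairs $(g,P)$ form a space of real dimension $n^3+d_q^2-O(n^2)$.

Suppose $H$ maps such a germ to $M_t=\{\varrho_t=0\}$. Then $w_0=-\Psi(Z,\zeta)$ is the solution of
$$\varrho_t\big(H(Z,w_0),\bar H(\zeta,0)\big)=0$$
given by the implicit function theorem. Since $\Psi\in(Z)$, this solution modulo $(Z)^3+(\zeta)^3$ depends only on $t$ and the $2$-jet of $H$. So $(g,P)$ is an analytic function of $\dim T+n^3+O(n^2)$ real variables. The image of this function is not a null set, and the claim follows.
\end{proof}

\section{Large families}

Let $q=\lfloor(n-k+1)/2\rfloor$, and let $T$ be a cell with $\dim T\ge d_q^2-O(n^2)$. Propositions 4.2 and 4.4 give
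$$n^4/64-O(n^3)\le\dim T\le(n-r)^4/64+O(n^3\sqrt\rho)\le(n^4-n^3r)/64+O(n^3\sqrt\rho).$$
Hence \emph{$r$ is bounded}. Let $\eps(U)$ be the codimension of $\cP\cap S(U)$ in $S(U)$. Call an admissible $U$ \emph{good} if $\dim U=s-O(1)$ and $\eps(U)=O(n^3)$. Since $\dim S(U)\le d_q^2$, every admissible $U$ for which $\cP\cap S(U)$ has codimension $O(n^3)$ in $\cP$ is good. So good subspaces exist.

By Lemma 4.3(ii), for each $A\in\fa$ we have $A\cdot R_P=0$ after $O(n^2)$ conditions. For $A\in\fs$ this equation means $[A,P]=0$.

\begin{st}{6.1 Lemma}
Let $U$ be good.

{\rm(i)} Let $A\in\fs$ kill a subspace of codimension $O(n^2)$ in $\cP\cap S(U)$. Then $A$ acts on each of $U^\pm$ as a scalar modulo a subspace of bounded dimension.

{\rm(ii)} Let $\beta\in V^+\cup V^-$ and $E_\beta:=\C\beta+[\beta,F_2^++F_2^-]$. Then $\Lambda_\beta$ acts on each of $U^\pm\cap\beta^\perp$ as a scalar modulo $E_\beta$ and a further subspace of bounded dimension.

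If $\eps(U)=O(n^2)$, the unnamed subspaces in {\rm(i)} and {\rm(ii)} can be taken to be zero.
\end{st}
\begin{proof}
We use Lemma 2.2(ii). Suppose there are $m$ vectors $\ell_i$ in one of the spaces concerned which, together with their images $\ell_i'$, are independent. In (ii) independence is meant modulo $E_\beta$. Here $m$ is any fixed number. Choose $U_0=U_0^+\oplus U_0^-$ of bounded codimension in $U$, meeting $\langle\ell_i,\ell_i'\rangle$ trivially. In (ii) require also $U_0\perp\beta$ and $U_0\cap(E_\beta+\langle\ell_i,\ell_i'\rangle)=0$.

The $P=\sum\ell_iC_i\in S(U)$ with $C_i\in S^3U_0$ form a space of dimension $\ge c_0mn^3$, where $c_0>0$ is absolute. We show that it meets $\cP$ in dimension $O(n^2)$. Then $c_0mn^3\le\eps(U)+O(n^2)$, which proves everything.

In (i) we have $[A,P]\equiv\sum\ell_i'C_i$ modulo the $\ell_i$. So $[A,P]=0$ forces $P=0$.

In (ii) let $P\in\cP$ and impose $\psi(\beta,\cdot)=0$. These are $O(n^2)$ conditions. The left side in Lemma 4.3(iii) then lies in $[\beta,\fp_1]\cap V^+V^-$, which is contained in $E_\beta V$ by Lemma 3.2(i). Since $[\beta,P]=0$, the term $[\beta,P_\alpha]=[[\beta,\Lambda_\alpha],P]$ is a derivative of $P$. Take $\alpha,\gamma$ commuting with all $\ell_i,\ell_i'$, and compute modulo $E_\beta$ and the $\ell_i$. The coefficient of $\ell_i'$ gives $[\gamma,[\alpha,C_i]]=0$.

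This holds for all commuting $\alpha,\gamma$ in certain subspaces of bounded codimension of $V^\pm$ and $V^\mp$. After $O(n)$ conditions it holds for all pairs in these subspaces. Then every monomial of $C_i$ contains one of boundedly many variables, which leaves $O(n^2)$ dimensions.
\end{proof}

\begin{st}{6.2 Lemma}
There are a subspace $\fa'\subset\fa\cap V^+V^-$ of bounded codimension in $\fa$ and a good $U$ with the following properties. If $K$ is the common kernel of $\fa'$ on $V$, then $U=K\cap K^\perp$, and $U$ has bounded codimension in $K^\perp$. Moreover, $\cP\cap S(U)$ has codimension $O(n^2)$ in $\cP$.
\end{st}
\begin{proof}
We begin with a remark. Take boundedly many $A_i\in V^+V^-$, and suppose their common kernel $U_0$ in $U_1=U_1^+\oplus U_1^-$ has bounded codimension. Then \emph{the $P\in S(U_1)$ killed by all $A_i$ lie in $S(U_0)$ after $O(n^2)$ conditions.} Indeed, let the $b_j$ be a basis of a complement of $U_0$, and put $N:=\langle b_j,[A_i,b_j]\rangle$. Write $U_1=(N\cap U_1)\oplus U_2$ with $U_2\subset U_0$. After $O(n^2)$ conditions, $P=P_0+\sum b_jC_j$ with $P_0\in S^4U_0$ and $C_j\in S^3U_2$. The equations $\sum_j[A_i,b_j]C_j=0$ force all $C_j=0$.

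Let $U_*$ be good. The two scalars in Lemma 6.1(i) are linear forms on $\fa\cap V^+V^-$. Let $\fa'$ be their common kernel. It has bounded codimension in $\fa\subset\fp_0$, and its elements have bounded rank on $U_*$. If a fixed number of them have a common kernel of codimension $m$ in $U_*$, the remark gives $c_0mn^3\le\eps(U_*)+O(n^2)$ with an absolute $c_0>0$. Hence $K\cap U_*$ has bounded codimension in $U_*$, and so also in $(K\cap U_*)^\perp\supset K^\perp$. Therefore the admissible space $U:=K\cap K^\perp$ has bounded codimension in $K^\perp$.

We have $\fa'\subset S^2K^\perp$. Freeze $K$ and a complement of $\fa'$ in $\fa$. By Lemma 4.3(i), after $O(n^2)$ conditions in all, $R_P$ takes values in $S^2K^\perp$, that is, $P\in S(K^\perp)$. Now apply the remark to $U_1=K^\perp$ and $U_0=U$.
\end{proof}

Fix this $U$. Put $\eps:=\eps(U)$, and let $\eta$ be the codimension of $\fa_U:=\fa\cap U^+U^-$ in $U^+U^-$.

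\begin{st}{6.3 Proposition}
We have $\dim T\le d_q^2+O(n^2)$, $\ \dim U^\pm=q$, $\ \eps=O(n^2)$ and $\eta=O(n)$.
\end{st}
\begin{proof}
Lemma 6.2 gives $\dim\fa\le\dim\fa_U+O(n)$. Let $N^\pm$ be complements of $U^\perp\cap V^\pm$ in $V^\pm$, so that $N^+N^-$ is dual to $U^+U^-$. The kernel of $Z$ on $N^+\otimes N^-$ has dimension $\ge\eta-O(n)$. For $P\in\cP\cap S(U)$, the map $R_P$ sends this kernel into $\fa_U$. So $P$ is annihilated by the product of this kernel with the annihilator of $\fa_U$. Lemma 2.2(iii) gives $\eta(\eta-O(n))\le4\eps$. Hence $\eta=O(n+\sqrt\eps)$.

Next we improve the bound for $\dim\cT/\cT_2$. By Lemma 6.1(ii), for each basis vector $\beta$ the restriction of $\Lambda_\beta$ to $U^\pm$ is a scalar plus a map of bounded rank. The elements of $\fs$ that kill $U$ form a space containing $U^+U^-$ with codimension $O(n)$. So $U$, together with all $\Lambda_\beta$ modulo $U^+U^-$, depends on $O(n^2)$ parameters. Freeze these data. After $2s\eta$ more conditions the derivative of every $\Lambda_\beta$ lies in $\fa$. Then $c_\tau(X_\alpha)\in\cC^{\deg\alpha+2}+\fl$ for all $\alpha$. In Step 2 of Proposition 4.2, for $j=0,1$, only the $r$ dimensions of degree $\ge0$ remain. They cost $O(n^2)$ conditions. Thus $\dim\cT/\cT_2=O(n^2+n\eta)$, and
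$$\dim T\le\dim S(U)-\eps+O(n^2+n\sqrt\eps)\le\dim S(U)-\eps/2+O(n^2).$$
All claims follow, because $\dim S(U)\le d_q^2$ and $d_q^2-d_{q-1}^2=q^3$.
\end{proof}

Together with Proposition 5.2 this proves:

\begin{st}{6.4 Theorem}
For every fixed $k\ge1$ we have $\mu_k(n)=d_q^2+O(n^2)$, where $q=\lfloor(n-k+1)/2\rfloor$.
\end{st}

\section{Homogeneous 2-nondegenerate hypersurfaces in dimension $4q+3$}

Now let $k=2$, $n=2q+1$ and $d:=d_q$. Let $T$ again be a cell with $\dim T\ge d^2-O(n^2)$. By Proposition 6.3, $s=2q$, $r=1$ and $U$ is Lagrangian. In Lemma 6.2 we therefore have $K=U$. So $\fa_U$ has common kernel $U$, and $[\fa_U,V]=U$. Put $N:=V/U=N^+\oplus N^-$. Let $\ft$ consist of the elements of $\fs$ that act as scalars on $U^\pm$ and kill $S(U)$. Then $\ft/U^+U^-$ has dimension $2$ and acts faithfully by scalars on $N^\pm$.

\begin{st}{7.1 Lemma}
We have $F_2^\pm\subset S^2U$ and $\fa\subset S^2U+\ft$. For commuting $\alpha,\beta\in V^+\cup V^-$ we have $\alpha*\beta\in\C\alpha+\C\beta+U$.
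\end{st}
\begin{proof}
Write an element of $\fa$ as $A+Q^++Q^-$ with $A\in\fs$ and $Q^\pm\in F_2^\pm$. Every element of $F_2^\pm$ occurs here. After $O(n^2)$ conditions the element kills $R_P$. By bidegree each summand does, and so $[Q^\pm,R_P(V^+,V^-)]=0$. If $[Q^\pm,U]\ne0$, then $\ad Q^\pm$ has rank $\ge q$ on $U^+U^-$. Lemma 2.2(iii) then gives $\eps\ge q^3/4-O(n^2)$, which is false. So $Q^\pm\in S^2U$, and $A\in\ft$ by Lemma 6.1.

Let $Q$ be the sum of generators of $F_2^+$ and $F_2^-$. Let $\ell\in U^\pm$ commute with $\alpha$ and $\beta$. Lemma 6.1(ii) gives $[\Lambda_\alpha,\ell]\equiv b\,[\alpha,Q]$ modulo $\langle\ell,\alpha\rangle$. By linearity in $\alpha$, the number $b$ can be taken to depend only on $\ell$ and on the type $\pm$ of $\alpha$. Now
$$[\alpha*\beta,\ell]=[\alpha,[\Lambda_\beta,\ell]]-[\beta,[\Lambda_\alpha,\ell]]=0,$$
because $[\alpha,[\beta,Q]]$ is symmetric and vanishes for different types. This proves the last claim.
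\end{proof}

\begin{st}{7.2 Lemma}
There are coordinates $(z,\zeta,u)\in\C^q\times\C^q\times\C$ in which $\fl$ consists of the contact lifts of vector fields
$$(a+\nu z)\p_z+(a'+\nu'\zeta)\p_\zeta+\big(2(\nu+\nu')u+\varphi(z,\zeta)\big)\p_u,\qquad \nu,\nu'\in\C .$$
Conjugation interchanges $z$ and $\zeta$. The subalgebras $\fq^+$ and $\fq^-$ are the stabilizers of graphs $\Sigma^+$ over $\{\zeta=0\}$ and $\Sigma^-$ over $\{z=0\}$. The ideal $\fj$ of fields $\varphi\p_u$ in $\fl$ contains $\fk$, the preimage of $\fa\cap S^2U$ in $\fl^0$.
\end{st}
\begin{proof}
\emph{Step 1.} By Lemma 7.1, $\fe_1:=\fl^0+X_U$ is a subalgebra. Its orbits form a Legendre foliation of the contact manifold. So $\fl$ consists of contact lifts of vector fields on the leaf space $\fl/\fe_1=\C X_1\oplus N$.

Consider the linear isotropy action of $\fe_1$ on this space. By Lemma 7.1, for $\ell\in U^\pm$ the element $X_\ell$ sends $\alpha\in N^+\cup N^-$ to a multiple of $\alpha$ plus $[\ell,\alpha]v_\pm$, where $v_\pm\in X_1+N$. By linearity $v_\pm$ does not depend on $\ell$.

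Take $\tilde A\in\fk$ with leading part $0\neq A\in\fa_U$, and generic commuting $\alpha\in V^+$, $\beta\in V^-$. Then $[\tilde A,[X_\alpha,X_\beta]]\in\fe_1$. The Jacobi identity gives $[[A,\alpha],\beta]\,(v_+-v_-)\in\langle\alpha,\beta\rangle$. Hence $v_+=v_-=:v$.

Every $\xi\in\fe_1$ now maps $\alpha\in N^\pm$ into $\langle\alpha,v\rangle$. Choose $\alpha$ commuting with the $U$-part of $\xi$, and $\ell$ with $[\ell,\alpha]=1$. Applying $[\xi,X_\ell]\in\fe_1$ to $\alpha$ gives $\xi v\in\langle\alpha,v\rangle$. As $\alpha$ varies we get $\xi v\in\C v$. So $\fe:=\fe_1+\C v$ is a subalgebra. Let $B$ be the local homogeneous space $\fl/\fe$, of dimension $2q$, and let $\fj$ be the kernel of the action on $B$.

\emph{Step 2.} The linear isotropy algebra of $B$ has dimension $\le3$. Evaluation at three suitable vectors is injective on it, so its first two prolongations have bounded dimension. Hence some $\tilde A\in\fk$ with nonzero leading part vanishes to order $4$ on $B$. A suitable bracket $[[\tilde A,X_\alpha],X_\beta]$ then lies in $\fe\setminus\fe_1$ and has zero linear part on $B$. So all of $\fe$ acts by scalars on $N^\pm$. These scalars have zero prolongation. Therefore $\fj\cap\fl^0=\fk$. Taking brackets gives $\gr\fj\supset U\oplus\C1$, so $\fe=\fj+\fl^0$.

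\emph{Step 3.} Let $u$ be a fibre coordinate of $\fl/\fe_1\to B$ with $du(N)=0$. The elements of $\fj\cap\fe_1$ have linear parts $(\ell+\ell(\chi)u)\p_u$. Here $\ell\in U=N^*$, and $\chi\in N$ is a fixed vector. Brackets with the $X_\alpha$ show that $\tilde A\in\fk$ has quadratic part $(A+u\,\p_\chi A+cu^2)\p_u$. Bracketing these two kinds of elements gives $\ell\,\p_\chi A\in\fa\subset\fp_0$ for all $\ell\in U$. Since $r=1$, this forces $\p_\chi A=0$ for all $A\in\fa_U$, so $\chi=0$.

Thus $\fj$ acts on each fibre with zero linear isotropy, hence through a one-dimensional algebra. If we choose $u$ with $\p_u\in\fj$, then $\fj$ consists of fields $\varphi\p_u$ with $\varphi$ a function on $B$, and $\fl$ acts affinely in $u$.

\emph{Step 4.} The invariant distributions $N^\pm$ on $B$ are integrable, since the orbits of $\fq^\pm$ are integral manifolds. So $B$ is a product of two factors of dimension $q$. By Lemma 7.1, the algebra induced on each factor has scalar linear isotropy, and its bracket satisfies $[\alpha,\beta]\in\langle\alpha,\beta\rangle$ modulo the isotropy. If the isotropy is nonzero, this is the algebra of all translations and homotheties. Otherwise $[\alpha,\beta]=\lambda(\beta)\alpha-\lambda(\alpha)\beta$ for a linear form $\lambda$, and the algebra is realized by the fields $(\alpha+\lambda(\alpha)z)\p_z$. This gives the coordinates $z,\zeta$.

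The vertical line bundle on $B$ is homogeneous, so it is determined by its isotropy character. This character is $2(\nu+\nu')$, because $\ft$ kills $S(U)$. This gives $u$. Finally, $\Sigma^\pm$ are the orbits of $\fq^\pm$. The Legendre submanifolds of Lemma 3.1 are their conormal bundles.
\end{proof}

Put $\fb:=\fl/\fj$, and let $\fb^0$ be its isotropy algebra at $0\in B$. It acts on the ring $\cO$ of power series in $z,\zeta$ by $(a+\nu z)\p_z+(a'+\nu'\zeta)\p_\zeta-2(\nu+\nu')$, and $\fj$ is a submodule. Let $G:=\fj|_{\zeta=0}$. Let $\cA^+$ be the span of $\fj$ over the series in $\zeta$, and $\cA^-$ its span over the series in $z$. Both are determined by $\fb$ and $G$. Put
$$\cI:=\big(\cO/(\cA^++\cA^-)\big)^{\fb}.$$

\begin{st}{7.3 Lemma}
{\rm(i)} $\gr G=\langle1,z,Q\rangle$ with a quadric $Q\ne0$. If $\fb^0\ne0$, then $\fb$ contains all translations and $G=\langle1,z,Q\rangle$.

{\rm(ii)} $M_t$ is equivalent to $2\Re\sum w_a\overline{f_a(z,\bar z)}+\Phi(z,\bar z)=0$, where the $f_a\in\fj$ restrict to a basis of $G$ and $[\Phi]\in\cI$. The data $(\fb,G,[\Phi])$ determine $M_t$.

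{\rm(iii)} The group $\Gamma:=GL_q(\C)\times\R^*$, acting on $z$ and $u$, transforms these data without changing the class of $M_t$. Their stabilizer has dimension $\le\dim\fb^0\le2$. If $\fb^0=0$, then $M_t$ determines the data up to $\Gamma$.
\end{st}
\begin{proof}
(i) If $\fb^0=0$, then $\fl^0\subset\fj$ and the claim is clear. Otherwise $\fb^0$ has an element with $\nu'=\bar\nu\ne0$, and its brackets with $\fb$ give all translations. So $G$ is graded, and we only have to exclude $G=\langle1,z\rangle$.

In that case $\fk\subset\fq^+\cap\fq^-$, so $\fb^0=\langle z\p_z,\zeta\p_\zeta\rangle$. Let $\varphi,\varphi'$ be the functions in lifts of these two fields, restricted to $\Sigma^+=\{\zeta=0,\,u=0\}$. They span the line $\pi^+\fl/G$. Since the two fields commute, $(z\p_z-2)\varphi'\equiv-2\varphi$ modulo $G$. So this line is invariant under $z\p_z$ and is spanned by $Q$. Lemma 3.3, applied to $\langle1,z,Q\rangle$, gives $Q\in\fj$, a contradiction.

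(ii) The space $\fl/\fq^\pm$ is the family of translates of $\Sigma^\pm$. By (i), the translates over a given leaf form an orbit of $\fj$. The complexification of $M_t$ is the set of intersecting pairs. This gives the equation, with $\Phi$ the difference of two reference sections. Its class is invariant, since $\fl$ preserves both families. Changing the reference sections changes $\Phi$ by an arbitrary real element of $\cA^++\cA^-$. So the data determine $M_t$ formally, which suffices.

(iii) The stabilizer acts by automorphisms of the germ, which gives the bound. The subspace $U$ is the image of the nilpotent elements of $\fa$. Hence $B$, its foliations, $\fb$ and $\fj$ are intrinsic. If $\fb^0=0$, the bracket of $\fb$ determines the vector fields of Lemma 7.2 on $B$. So $z$ is unique up to a linear map, and $\p_u$ up to a constant factor.
\end{proof}

If $\fb^0=0$, the real form of $\fb$ consists of the fields $(\alpha+\lambda(\alpha)z)\p_z$ with $\lambda:\C^q\to\C$ real-linear. It is closed under brackets exactly if $\lambda\big(\lambda(\beta)\alpha-\lambda(\alpha)\beta\big)=0$. If $\lambda$ has a non-real value, this shows first that $\ker\lambda$ is a complex hyperplane, and then that $\lambda$ is complex-linear. So
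$$\lambda=\lambda_0\quad\text{or}\quad\lambda=\lambda_0+\bar\lambda_0,\qquad\lambda_0\text{ complex-linear}.$$
If $\lambda_0\ne0$, we use affine coordinates $z_1:=1+\lambda_0(z)$ and $z'\in\C^{q-1}$, and put $\mathsf E:=z_1\p_{z_1}+z'\p_{z'}$. Let $\fb^+$ be spanned by $\p_{z'}$ and $\mathsf E-2$ in this case, and by all $\p_{z_i}$ if $\lambda_0=0$. Up to scalars, these are the operators induced on $\{\zeta=0\}$ by the elements of $\fb$ tangent to it. They preserve $G$.

\begin{st}{7.4 Lemma}
$G=\langle1,z,f\rangle$, where one of the following holds: $f$ is a quadric; or $\fb^0=0$, $\lambda_0=0$ and $f=e^\ell$ with $\ell$ linear; or $\fb^0=0$, $\lambda_0\ne0$ and $f=f(z_1)$ with $f''=z_1^{\theta-2}$, $\theta\ne2$.
\end{st}
\begin{proof}
We may assume $\fb^0=0$. The module $G\cong\pi^+\fl$ is determined by $\fb$ and $q$ matrices of size $q+2$. Apart from boundedly many rows and columns, these are given by the restrictions of the $\Lambda_\alpha$ to $U$. So $(\fb,G)$ depends on $O(n^2)$ parameters, and Lemma 7.3(ii) gives $\dim\cI\ge d^2-O(n^2)$.

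The space $\gr(\cA^++\cA^-)$ contains $\gr G\cdot\C[\zeta]+\gr\bar G\cdot\C[z]$ with codimension at most $(q+2)^2-\dim\fj$. This is $O(n)$, because $\eta=O(n)$. All first derivatives of the lowest term of an invariant lie in $\gr(\cA^++\cA^-)$. So, after $O(n^2)$ conditions, these lowest terms lie in
$$\mathcal S\otimes\bar{\mathcal S},\qquad\mathcal S:=(\gr G)'/\gr G .\leqno(1)$$
Here $\mathcal S$ consists of the quadrics modulo $Q$, together with $\ell^3$ if $Q=\ell^2$. Consequently the $P$ of bidegree $(2,2)$ that begin an invariant form a subspace of codimension $O(n^2)$.

Let $D$ be a homogeneous second order operator with constant coefficients in the $\zeta$-translations contained in $\fb$, such that $D$ kills $\bar G$ at $0$. These operators form a space of dimension $d-O(n)$. Along $\zeta=0$, the operator $D$ kills $\cA^-$ by homogeneity, and it maps $\cA^+$ into $G$. For $[\Phi]\in\cI$, the series $g:=D\Phi|_{\zeta=0}$ therefore lies in $\tilde G:=\{g:\fb^+g\subset G\}$. Its quadratic part is $DP$. If the span of all $DP$ has codimension $j$ among the quadrics, then $j(d-O(n))=O(n^2)$. Hence $\dim\tilde G/G\ge d-O(1)$.

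If $\lambda_0=0$, apply Lemma 2.1(ii) to the polynomials in $G$. It gives $G\supset\langle1,z\rangle$.

If $\lambda_0\ne0$, let $H_j$ be the $j$-eigenspace of $\mathsf E$ in the finite-dimensional space $\tilde G$. Then $\dim H_2\ge d-O(1)$, $H_j\subset G$ for $j\ne2$, and $\p_{z'}H_j\subset H_{j-1}$. Restriction to $z_1=1$ embeds each $H_j$ into the polynomials in $z'$. Let $K$ be the sum of the images of $H_1,H_0,H_{-1},\dots$. The image of $H_2$ lies in $K'$, and Lemma 2.1(ii) applies with $m=q-1$. It shows that $H_2$ contains a subspace of bounded codimension of the quadratic forms in $(z_1,z')$. Differentiating in $z'$ gives $G\supset\langle1,z\rangle$ again.

Finally $\fb^+$ acts on the line $G/\langle1,z\rangle$ by a character. This gives the stated forms of $f$.
\end{proof}

\begin{st}{7.5 Theorem}
For all sufficiently large $q$ we have $\mu_2(2q+1)=d_q^2-2q^2+2q+1$. The classes not represented by a hypersurface $(*)$ form a set of smaller dimension.
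\end{st}
\begin{proof}
\emph{Upper bound.} Let $\Delta$ be the number of real parameters in the data of Lemma 7.3, plus the dimension of their stabilizer. Then $\dim T\le\Delta-2q^2-1$. We show that $\Delta\le d^2+2q+2$, with equality only for the family $(*)$.

In the first three cases below, the restriction of $\fj$ to a leaf $\zeta=\mathrm{const}$ does not depend on the leaf. Then all lowest terms of invariants lie in (1). So $\dim\cI\le d^2$ if $Q$ is a square, and $\dim\cI\le(d-1)^2$ otherwise. Every polynomial of bidegree $(2,2)$ gives an invariant.

\smallskip\emph{Case 1: $\fb$ contains all translations.} The choice of $\fb^0$ does not affect the equation. If $f=e^\ell$, then $\fb^0=0$ and $\Delta\le2q+d^2$. If $f=\ell^2$, then $\Delta\le(2q-2)+d^2+2$. For other quadrics, $\Delta\le2(d-1)+(d-1)^2+2=d^2+1$.

\smallskip In the remaining cases $\fb^0=0$ and $\lambda_0\ne0$, and $\fb$ has $2q$ parameters.

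\smallskip\emph{Case 2: $f$ is a quadric.} If $f$ is not a square, then $\Delta\le2q+d^2-1$. If $f=z_1^2$, then $\Delta\le2q+d^2$. Let $f=\ell^2$, where $\ell$ is a linear form in $(z_1,z')$ not proportional to $z_1$. Modulo $G$, any $g\in\tilde G$ lies in the generalized $2$-eigenspace of $\mathsf E$. Its $z'$-derivatives are then linear forms, so $g$ is a quadratic form plus a function $g_1(z_1)$. From $(\mathsf E-2)g_1\in\C\ell^2$ we get $g_1\in\C z_1^2$. The coefficients of order $2$ in $\zeta$ of an invariant lie in $\tilde G/G$. So, after subtracting a polynomial of bidegree $(2,2)$, an invariant has order $\ge3$ in $\zeta$, and likewise in $z$. Hence $\Delta\le4q+(d-1)^2+1$, which is less than $d^2$.

\smallskip\emph{Case 3: $\lambda=\lambda_0$ and $\theta\ne2$.} Here $\Delta\le2q+2+d^2$. The polynomials of bidegree $(2,2)$ are independent in $\cI$, so they exhaust it. For $\theta\ne0,1$ this is the family $(*)$. The values $\theta=0,1$ give two parameters fewer.

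\smallskip\emph{Case 4: $\lambda$ is real and $\theta\ne2$.} We show that $\theta\in\{-1,3\}$ and $\dim\cI\le d^2$, so that $\Delta\le2q+d^2$.

Put $\zeta_1:=\bar\lambda_0(\zeta)$, $\sigma:=z_1+\zeta_1$ and $\p:=\p_{z_1}-\p_{\zeta_1}$. Then $\fb$ acts by $\p_{z'}$, $\p_{\zeta'}$, $\p$ and the total Euler field minus $4$. We call the eigenvalues of this Euler field weights. Let $J^+_{-1}$ be the space of all series in $z_1,\zeta_1$ at the base point, and put
$$J_0^+:=\{\varphi:\varphi_{z_1z_1}=b(\zeta_1)\sigma^{\theta-2}\text{ for some }b\},\qquad J_1^+:=\{\varphi(\zeta_1)\},\qquad J_i^+:=0\ \ (i\ge2).$$
Define $J_j^-$ symmetrically, using $\varphi_{\zeta_1\zeta_1}=a(z_1)\sigma^{\bar\theta-2}$, and put $J_{ij}:=J_i^+\cap J_j^-$. A series lies in $\cA^+$ exactly if its coefficients at the monomials of bidegree $(i,j)$ in $(z',\zeta')$ lie in $J_i^+$. The same holds for $\cA^-$ and $J_j^-$.

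The pair $(a,b)$ determines $\varphi\in J_{00}$ modulo $\langle1,z_1,\zeta_1,z_1\zeta_1\rangle$, and
$$\p_{\zeta_1}^2(b\,\sigma^{\theta-2})=\p_{z_1}^2(a\,\sigma^{\bar\theta-2}).\leqno(2)$$
The pairs that occur form a space of finite dimension, on which $\p$ is nilpotent. This dimension is $\ge2$, because $\fl^0\subset\fj$. A nonzero constant pair in (2) shows that $\theta$ is real, and that $a=b$ unless $\theta=3$. For $\theta\ne3$ there is thus also a pair $(z_1+c,\,-\zeta_1+c')$. Now (2) reads $-4\sigma=(\theta-3)(\sigma+c-c')$, so $\theta=-1$.

Let $[\Phi]\in\cI$, and consider its coefficient at a monomial of bidegree $(i,j)$. By invariance under $\p_{z'}$ and $\p_{\zeta'}$, it lies in $(J^+_{i-1}+J_j^-)\cap(J_i^++J^-_{j-1})$. Its class is therefore represented in
$$J_{i-1,j-1}/(J_{i,j-1}+J_{i-1,j}).$$
There it is killed by $\p$ and has weight $4-i-j$. This quotient vanishes unless $i,j\le2$, and there are exactly $d^2$ monomials with $i,j\le2$. We have $J_{11}=\C$ and $J_{10}=\langle1,\zeta_1\rangle$. By symmetry let $i\ge j$.
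\begin{itemize}
\item For $i=2$ the class is a multiple of $\zeta_1^{2-j}$.
\item For $(1,1)$ the pair $(a,b)$ is constant, and it vanishes since $\theta\ne2$. So the class is a multiple of $z_1\zeta_1$.
\item For $(1,0)$, consider $b$ modulo those that come from $J_{00}$. These include $\zeta_1^4$ if $\theta=-1$ (from $z_1^2\zeta_1^2/\sigma$), and $1$ if $\theta=3$. So a nonzero class of $b$ killed by $\p$ would give weight $\ge4$. Hence the class is represented by $z_1\varphi(\zeta_1)$, where the kernel of $\p$ has dimension $1$. If $\theta=3$, then $\zeta_1^3+3z_1\zeta_1^2\in J_{00}$. So that kernel also has weight $\ge4$, and the class is zero.
\item For $(0,0)$ and $\theta=-1$, the map $\varphi\mapsto\p_{z_1}^3\p_{\zeta_1}^3(\sigma\varphi)$ identifies the quotient with $J_{-1}^+$. So there is at most one invariant. For $\theta=3$ the argument leading to (1), in two variables, shows that their number is bounded. This is outweighed by the $2(q-1)$ vanishing classes just found.
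\end{itemize}
Thus $\dim\cI\le d^2$ in Case 4.

\smallskip The argument applies to every open subset of every cell of dimension $\ge d^2-2q^2+2q+1$. It gives the upper bound, and it shows that the family $(*)$ is dense in each such cell. Example 5.1(b) provides CR-algebras depending algebraically on $(\theta,P)$. So the map from these parameters to $\mathfrak M$ is semialgebraic, and the complement of its image has dimension less than $d^2-2q^2+2q+1$.

\smallskip\emph{Lower bound.} Consider the family $(*)$ in arbitrary linear coordinates, with its $d^2+2q+2$ parameters $(\lambda_0,\theta,P)$. After refining the cells, an open set of parameters maps submersively onto an open part of a cell $T$. By Proposition 5.2, $\dim T\ge d^2-O(n^2)$. So the lemmas of this section apply on an open set of parameters, where we may assume $\theta\notin\R$.

The fields $iHf(z)\p_w$ of Example 5.1 that vanish at the base point act nilpotently on $V$, so they lie in $\fk$. They generate all fields $iHf(z)\p_w$ as an ideal of the explicit algebra. Hence all these fields lie in $\fj$, and $B$ is the complexified $z$-space of $(*)$.

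If $\fb^0\ne0$, then by Lemma 7.3(i) the field $\mathsf E$ would act on $G$ with eigenvalues $0,1,2$, up to a shift. Its eigenvalues are $0,1,\theta$, so $\fb^0=0$. Thus $(\lambda_0,\theta,P)$ are the data of Lemma 7.3, and the germ determines them up to $\Gamma$. This gives $\dim T\ge d^2+2q+2-(2q^2+1)$.
\end{proof}

\section*{References}
{\small
\begin{enumerate}\itemsep0pt
\item Alekseevsky, D.V., Cort\'es, V.: Classification of indefinite hyper-K\"ahler symmetric spaces. arXiv:math/0007189.
\item Baouendi, M.S., Ebenfelt, P., Rothschild, L.P.: Parametrization of local biholomorphisms of real analytic hypersurfaces. Asian J. Math. \textbf{1} (1997), 1--16.
\item Baouendi, M.S., Ebenfelt, P., Rothschild, L.P.: \emph{Real Submanifolds in Complex Space and Their Mappings}. Princeton Math. Series \textbf{47}, Princeton Univ. Press, 1999.
\item Cartan, \'E.: Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes. Ann. Mat. Pura Appl. \textbf{11} (1932), 17--90.
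\item van den Dries, L.: \emph{Tame Topology and O-minimal Structures}. Cambridge Univ. Press, 1998.
\item Fels, G.: Locally homogeneous finitely nondegenerate CR-manifolds. Math. Res. Lett. \textbf{14} (2007), 893--922. Section numbers refer to arXiv:math/0606032.
\item Fels, G., Kaup, W.: Homogeneous Levi degenerate CR-manifolds in dimension 5. arXiv:math/0602030.
\item Fels, G., Kaup, W.: Classification of Levi degenerate homogeneous CR-manifolds in dimension 5. Acta Math. \textbf{201} (2008), 1--82.
\item Flanders, H.: On spaces of linear transformations with bounded rank. J. London Math. Soc. \textbf{37} (1962), 10--16.
\item Kol\'a\v r, M., Kossovskiy, I., Sykes, D.: New examples of 2-nondegenerate real hypersurfaces in $\C^N$ with arbitrary nilpotent symbols. arXiv:2304.00619.
\item Kruglikov, B., Santi, A.: On 3-nondegenerate CR manifolds in dimension 7 (I): the transitive case. arXiv:2302.04513.
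\item Labovskii, A.S.: On dimensions of the groups of biholomorphic automorphisms of real-analytic hypersurfaces. Math. Notes \textbf{61} (1997), 287--294.
\item Loboda, A.V.: Holomorphically homogeneous real hypersurfaces in $\C^3$. Tr. Mosk. Mat. Obs. \textbf{81} (2020), 205--280.
\item Marini, S., Medori, C.: On homogeneous CR manifolds of arbitrary order of Levi nondegeneracy. arXiv:2506.00897.
\item Santi, A.: Homogeneous models for Levi-degenerate CR manifolds. arXiv:1511.08902.
\item Sims, C.C.: Enumerating $p$-groups. Proc. London Math. Soc. \textbf{15} (1965), 151--166.
\item Stepanova, M.A.: Classification of holomorphically homogeneous CR manifolds. Izv. Ross. Akad. Nauk Ser. Mat., \texttt{mathnet.ru/eng/im9700}.
\item Sykes, D.: Homogeneous 2-nondegenerate CR manifolds of hypersurface type in low dimensions. arXiv:2202.10123.
\item Sykes, D., Zelenko, I.: On geometry of 2-nondegenerate CR structures of hypersurface type and flag structures on leaf spaces of Levi foliations. arXiv:2010.02770.
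\item Winkelmann, J.: \emph{The Classification of Three-dimensional Homogeneous Complex Manifolds}. Lecture Notes in Math. \textbf{1602}, Springer, 1995.
\end{enumerate}}
\end{document}
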